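# The Exact Cost of Translating MSO-Logic into Distributed Graph Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

Alternating distributed graph automata recognize exactly the graph languages definable in monadic second-order logic (Reiter, 2014). On connected undirected graphs, this remains true if the nodes communicate only once and accept by unanimity (Montealegre, Ríos-Wilson, Suomela and Theyssier, 2026). We determine the exact worst-case cost of both translations. A prenex sentence with $k$ quantifier blocks can be turned into an automaton with $k+1$ rounds and, for $k\ge2$, into a unanimous one with $k+1$ moves. For every $k$, there is a first-order sentence for which neither number can be lowered. Moreover, no fixed number of alternations covers first-order logic.

We also show that unanimous acceptance is as expressive as global acceptance, with the same sequence of quantifiers, if and only if that sequence ends in $\forall\exists$. On connected undirected graphs of bounded degree, these classes coincide with the corresponding levels of the classical monadic hierarchy.

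## 1 Introduction

An equivalence between a logic and a class of automata invites a quantitative question: *how many rounds does an automaton need to evaluate a given sentence?* For distributed graph automata and monadic second-order (MSO) logic, the answer is one round per quantifier block, plus one. We first explain what was known.

### 1.1 Background and Related Work

Reiter [Rei14] introduced *alternating distributed graph automata* (ADGAs) and proved that they recognize precisely the MSO-definable graph languages. In an ADGA, two players steer a finite-state distributed algorithm for a constant number of rounds. The winner is determined globally, from the set of states that the nodes have reached. Reiter's translation from logic to automata uses closure constructions, so every nested quantifier and binary connective adds to the number of rounds.

The strongest version of this theorem known to us is due to Montealegre, Ríos-Wilson, Suomela and Theyssier [MRST26]. They show that, on connected undirected graphs, MSO-logic is already captured by their SET model. There, the players first label the nodes, the nodes then communicate once, and all of them must approve. Their basic tool is a protocol with three moves, $\exists\forall\exists$, for verifying that exactly one node is selected. Their equivalence concerns the hierarchy as a whole, and they remark that its levels do not match those of ADGAs [MRST26, §5.4].

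Levelwise results are available on restricted graphs. On grids, the alternation levels of ADGAs agree with those of MSO-logic [Rei16], which form a strict hierarchy [MST02]. On graphs of bounded degree, the SET hierarchy is compared in [MRST26] with the local hierarchy of [Rei24]. For arbitrary graphs, the concluding chapter of [Rei17] asks whether some fixed alternation level of ADGAs covers first-order logic.

We sharpen the equivalences of [Rei14] and [MRST26] in two ways.

- **Optimal translations (Theorem 4.1).** A sentence with $k$ quantifier blocks requires at most $k+1$ rounds in Reiter's model and, for $k\ge2$, at most $k+1$ moves in the unanimous model. Both bounds are tight for every $k$. The proof also answers the question from [Rei17] in the negative.
- **Levelwise equivalence (Theorem 5.1).** Every ADGA whose sequence of quantifiers ends in $\forall\exists$ can be made unanimous, with one communication round and *no* additional move. This fails for all other sequences. In particular, a unique selected node can be verified with two moves instead of three.

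Several ingredients are borrowed. Testing for a singleton by letting the opponent split it comes from [Rei14]. Orienting a graph by distances modulo 3 is used in [MRST26], where the existential player supplies the orientation. Here her opponent supplies it, and the new point is that she can refute any faulty orientation with two bits per node. Pointing at a witness along a rooted structure, and absorbing a final universal move into the local test, both appear in [FFH21] for certificates of logarithmic size. Our lower bound combines the tower counting of [MST02] with rectangle covers from communication complexity [KN97], and with an encoding of nested sets in the spirit of [FG04].

### 1.2 Structure of this Paper

Section 2 fixes the terminology. In Section 3, we show how to dispense with global acceptance. Section 4 contains the main theorem, and Section 5 compares the models level by level.

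## 2 Preliminaries

### 2.1 Graphs and Logic

A *graph* consists of a finite nonempty set $V$ of nodes, a labeling $\lambda\colon V\to\Sigma$, and edge relations $\to_\gamma$ for $\gamma\in\Gamma$, where $\Sigma$ and $\Gamma$ are finite alphabets. It is *unlabeled* if $|\Sigma|=1$, and *simple* if $|\Gamma|=1$. A *network* is a connected loop-free graph whose edge relations are symmetric.

MSO-formulas are built from the atoms "$x$ has label $a$", $x\to_\gamma y$, $x=y$ and $x\in X$, using Boolean connectives and quantifiers over nodes and sets of nodes.

**Definition 2.1 (Prefix).** A *prefix* is a word $\pi=\pi_1\cdots\pi_k$ over $\{\exists,\forall\}$, with $k\ge1$, in which consecutive letters differ. We write $\pi^+$ for the prefix obtained by appending one letter. A *$\pi$-sentence* has the form
$$\pi_1\bar z_1\cdots\pi_k\bar z_k\;\psi ,$$
where $\psi$ is quantifier-free and the *blocks* $\bar z_i$ are disjoint, possibly empty lists of node and set variables. In a *$\pi(\mathrm{FO})$-sentence*, the blocks contain only set variables, but $\psi$ may be any first-order formula.

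Every MSO-sentence can be effectively converted into a $\pi$-sentence for some $\pi$.

### 2.2 Alternating Distributed Graph Automata

We use the game-theoretic description of ADGAs from [Rei14].

**Definition 2.2 (ADGA).** An ADGA of *length* $\ell$ has a finite set $Q$ of states, divided into levels $0,\dots,\ell$. The states on level $\ell$ are *permanent*, and each other level belongs to player $\exists$ or to player $\forall$. Its remaining components are

- a map $\sigma\colon\Sigma\to Q$ whose values are permanent or on level $0$,
- a map $\delta\colon Q\times(2^Q)^\Gamma\to2^Q$ that fixes the permanent states and leads from level $i<\ell$ to level $i+1$ or to permanent states, and
- a family $\mathcal F$ of sets of permanent states.

Each node $v$ starts in state $\sigma(\lambda(v))$. In round $i=1,\dots,\ell$, if the current configuration is $\kappa\colon V\to Q$, the owner of level $i-1$ moves every node $v$ to a state in
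$$\delta\bigl(\kappa(v),\langle\{\kappa(u)\mid u\to_\gamma v\}\rangle_{\gamma\in\Gamma}\bigr).$$
Player $\exists$ wins if the set of states in the last configuration lies in $\mathcal F$. The graph is *accepted* if she has a winning strategy.

A level is *deterministic* if $|\delta(q,S)|\le1$ for all its states $q$ and all $S$. An ADGA is a *$\pi$-ADGA* if the owners of its other levels, read in order, form a word in $\pi_1^*\cdots\pi_k^*$. Thus, a $\pi$-ADGA may have any length.

We need two constructions from [Rei14]. First, we may assume that $\delta$ never returns the empty set. The completion that ensures this preserves the length, the owners and the deterministic levels. Second, swapping the players and complementing $\mathcal F$ gives the *dual* automaton, which recognizes the complement language.

## 3 Referees and Arbiters

### 3.1 Preview

A global acceptance condition can assert that some state occurs somewhere in the graph. This is the only kind of assertion that is hard to verify by unanimity. It becomes easy if the edges are oriented acyclically away from a single root: player $\exists$ then marks a path from the root to a witness.

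She cannot be trusted to choose that orientation herself, since a path that runs into a cycle never has to produce a witness. We therefore let player $\forall$ choose it, as part of a move that he makes anyway. If his orientation is faulty, she exposes it in her next move.

### 3.2 Formal Definitions

**Definition 3.1 (Referee and Arbiter).** Let $|\pi|=k$. A *$\pi$-referee* is given by finite nonempty sets $C_1,\dots,C_k$ and a family $\mathcal W$ of sets of views, in the following sense. In *move* $i=1,\dots,k$, player $\pi_i$ chooses a map $c_i\colon V\to C_i$. The *record* of a node $v$ is $\rho(v)=(\lambda(v),c_1(v),\dots,c_k(v))$, and its *view* is
$$\bigl(\rho(v),\langle\{\rho(u)\mid u\to_\gamma v\}\rangle_{\gamma\in\Gamma}\bigr).$$
Player $\exists$ wins if the set of all occurring views lies in $\mathcal W$. The graph is accepted if she has a winning strategy.

A *$\pi$-arbiter* is a $\pi$-referee with a set of *approved* views, such that $\exists$ wins if and only if every node has an approved view.

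Arbiters on networks are the SET protocols of [MRST26], with either player allowed to move last. (In that paper, nodes do not see the input labels of their neighbors. This is immaterial as soon as $\exists$ has a move, in which she can be required to copy the labels.)

Every $\pi$-referee is a $\pi$-ADGA: the nodes store their records during $k$ rounds, and compute their views in one more, deterministic round. The converse also holds.

**Lemma 3.2 (Flattening).** *Every $\pi$-ADGA can be effectively converted into an equivalent $\pi$-referee.*

*Proof.* Order $Q$. Let $d(q,S,p)$ be $p$ if $p\in\delta(q,S)$, and $\min\delta(q,S)$ otherwise. Through $d$, any map $V\to Q$ *describes* a legal move in any configuration, and every legal move has a description. Deterministic rounds need no description. By grouping consecutive descriptions of the same player, we can therefore express acceptance as
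$$\pi_1c_1\cdots\pi_kc_k\colon\ \text{the play described by }c_1,\dots,c_k\text{ is won by }\exists .$$

Let the last player also write a sequence of $\ell+1$ states on every node. The view of $v$ shows whether its sequence starts with $\sigma(\lambda(v))$ and continues as described, given the sequences of its incoming neighbors. By induction on the rounds, all these tests succeed if and only if the sequences are those of the described play. If a test fails, the last player loses. Otherwise, the winner is determined by the final states and $\mathcal F$. This outcome depends only on the set of views. ∎

### 3.3 Compasses

Consider a network and a map $h\colon V\to\mathbb Z_3$. If $u$ and $v$ are adjacent and $h(v)=h(u)+1$, we call $u$ a *parent* of $v$, and $v$ a *child* of $u$. A *root* is a node without parents. In this subsection, directed paths, directed cycles and reachability refer to steps from parents to children.

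**Definition 3.3 (Compass).** The map $h$ is a *compass* if it has exactly one root and no directed cycle.

Every network has a compass, namely the distance from a fixed node, taken modulo 3. Under a compass, every node is reachable from the root.

The next lemma is the key to this section. It says that *not* being a compass has a local proof of constant size.

**Lemma 3.4 (Refutation).** *The map $h$ is not a compass if and only if there are $b\colon V\to\{0,1\}$ and $F\subseteq V$ such that*

- **(R1)** *every node other than a root has a parent with the same value of $b$,*
- **(R2)** *every root lies in $F$, and*
- **(R3)** *every node of $F$ has a child in $F$ or a neighbor with a different value of $b$.*

*Proof.* ($\Leftarrow$) Suppose that $h$ is a compass. Following the parents provided by (R1) leads from any node to the unique root, so $b$ is constant. By (R2) and (R3), the set $F$ is nonempty and each of its nodes has a child in $F$. This yields a directed cycle, a contradiction.

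($\Rightarrow$) Choose a parent $p(v)$ for every node $v$ that is not a root. Call the connected components formed by the edges $\{v,p(v)\}$ *cells*. The cell of a root $r$ consists of the nodes from which iterating $p$ leads to $r$. Hence, it contains no other root, and all its nodes are reachable from $r$. Any $b$ that is constant on each cell satisfies (R1). There are three cases.

- *There are at least two cells.* As the network is connected, so is the adjacency graph of the cells. Properly 2-color a spanning tree of that graph, and let $b(v)$ be the color of the cell of $v$. Every cell now contains a node that has a neighbor of the other color. Let $F$ consist of all nodes from which such a node is reachable, possibly in zero steps. Then (R2) and (R3) hold.
- *There is one cell and no root.* Take $b$ constant and $F=\emptyset$.
- *There is one cell, and it has a root.* Since $h$ is not a compass, there is a directed cycle, and it is reachable from the root. Take $b$ constant, and let $F$ consist of all nodes from which a directed cycle is reachable. ∎

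**Lemma 3.5 (Pointing).** *Let $h$ be a compass and $M\subseteq V$.*

*(a) We have $M\neq\emptyset$ if and only if there is a set $F\subseteq V$ such that*

- **(N)** *$F$ contains the root, and every node of $F\setminus M$ has a child in $F$.*

*(b) We have $|M|=1$ if and only if there is a set $F\subseteq V$ such that*

- **(S1)** *$F$ contains the root, and every other node of $F$ has a parent in $F$,*
- **(S2)** *$M$ is the set of nodes of $F$ that have no child in $F$, and*
- **(S3)** *no node of $F$ has two children in $F$.*

*Proof.* ($\Rightarrow$) In both parts, let $F$ be a shortest directed path from the root to a node of $M$. By minimality and acyclicity, a node of this path has no child on the path other than its successor.

($\Leftarrow$) For (a), start at the root and follow children within $F$ as long as possible. This ends at a node of $M$. For (b), condition (S1) and acyclicity imply that all of $F$ is reachable from the root within $F$. By (S3), the set $F$ is a single directed path, and by (S2), the set $M$ consists of its last node. ∎

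### 3.4 Elimination of Global Acceptance

**Lemma 3.6 (Unanimity).** *Let $\pi$ be a prefix of length $k$ that ends in $\forall\exists$, and let $\mathcal R$ be a $\pi$-referee.*

*(a) We can construct a $\pi$-arbiter that accepts the same networks as $\mathcal R$.*

*(b) Given $D_1,\dots,D_n\subseteq C_k$, modify the game of $\mathcal R$ so that $\exists$ also loses unless every set $c_k^{-1}(D_j)$ is a singleton. We can construct a $\pi^+$-arbiter that accepts exactly the networks on which she wins the modified game.*

*Proof.* (a) The players make the same choices as for $\mathcal R$, with the following additions. In move $k-1$, player $\forall$ chooses $h\colon V\to\mathbb Z_3$. In move $k$, player $\exists$ writes on every node a *claim*, which is either the symbol "alarm" or a set $W\in\mathcal W$. She also chooses a map $b\colon V\to\{0,1\}$, a set $F\subseteq V$, and a set $F_w\subseteq V$ for each of the finitely many possible views $w$ of $\mathcal R$. Let $M_w$ be the set of nodes whose $\mathcal R$-view is $w$.

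A node approves if all its neighbors carry the same claim as itself, and one of the following holds.

- The claim is "alarm", and (R1)–(R3) hold at this node.
- The claim is a set $W$ that contains the node's $\mathcal R$-view, and for every $w\in W$, condition (N) for $F_w$ and $M_w$ holds at this node.

Each of these tests depends only on the node's new view. Since the network is connected, unanimous approval forces all claims to be equal.

Fix $c_1,\dots,c_{k-1}$. If $h$ is not a compass, then $\exists$ wins by raising the alarm, by Lemma 3.4. If $h$ is a compass, then raising the alarm loses. In that case, by Lemma 3.5(a), a map $c_k$ and a claim $W$ can be completed to a winning move if and only if $W$ is precisely the set of occurring $\mathcal R$-views. As a compass exists, she can answer every $h$ if and only if she has a winning move $c_k$ in the game of $\mathcal R$. Hence, the two games have the same winner.

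(b) Player $\exists$ additionally chooses sets $F^1,\dots,F^n$ in move $k$, and $\forall$ then chooses a set $T\subseteq V$. Unless its claim is "alarm", each node also checks (S1) and (S2) for $F^j$ and $c_k^{-1}(D_j)$, for every $j$. In that case, it also rejects if it lies in some $F^j$ and has children in both $F^j\cap T$ and $F^j\setminus T$. This last test is passed for all $T$ if and only if (S3) holds. The argument from (a) now applies, together with Lemma 3.5(b). ∎

**Example 3.7 (Leader Detection).** Let $\Sigma=\{0,1\}$. Exactly one node has label $1$ if and only if, for every $T\subseteq V$, the label $1$ occurs in exactly one of $T$ and $V\setminus T$. This describes a $\forall\exists$-referee whose second move is trivial. By Lemma 3.6(a), the property has a $\forall\exists$-arbiter. It thus lies on the second level of the SET hierarchy, which improves on the third level obtained in [MRST26, Thm 1].

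## 4 Optimal Translation of MSO-Logic

The main result reads as follows.

**Theorem 4.1 (Optimal Translation).** *Let $\varphi$ be a $\pi$-sentence, and let $k=|\pi|$.*

*(a) We can construct a $\pi^+$-ADGA of length $k+1$ that is equivalent to $\varphi$ on all graphs and communicates only in its last round.*

*(b) If $\pi\ne\exists$, we can construct a $\pi^+$-arbiter, which has $k+1$ moves, that is equivalent to $\varphi$ on networks.*

*(c) Both bounds are optimal. For every $k\ge1$, there is a first-order sentence with $k$ blocks, the last one universal, that is equivalent to no ADGA of length at most $k$ and to no arbiter with at most $k$ moves. This holds even on unlabeled simple networks.*

Parts (a) and (b) are proved in Section 4.1, and part (c) in Section 4.2.

### 4.1 Upper Bounds

*Proof of Theorem 4.1(a) and (b).* Let $\varphi=\pi_1\bar z_1\cdots\pi_k\bar z_k\,\psi$. Consider the following game with prefix $\pi^+$. In move $i\le k$, the player assigns a set $[z]\subseteq V$ to every variable $z$ of block $i$, including the node variables. In move $i+1$, the opponent also chooses a set $T_i\subseteq V$. We call block $i$ *exposed* if, for one of its node variables $x$, the set $[x]$ is empty or meets both $T_i$ and $V\setminus T_i$.

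If some block is exposed, the owner of the first exposed block loses. Otherwise, $\exists$ wins if $\psi$ is true under the following reading of its atoms:

- "$x$ has label $a$" holds if some node of $[x]$ has label $a$,
- $x=y$ holds if $[x]\cap[y]\ne\emptyset$, and $x\in X$ holds if $[x]\cap[X]\ne\emptyset$,
- $x\to_\gamma y$ holds if some node of $[y]$ has an incoming $\gamma$-neighbor in $[x]$.

If all node variables are assigned singletons, this is the usual meaning.

Take the player who wins the ordinary evaluation game of $\varphi$ on the input graph. Let this player always assign singletons to node variables, and follow the winning strategy as long as the opponent uses singletons too. None of this player's blocks can be exposed. If the opponent uses a set that is not a singleton, the player ensures in the next move that the block is exposed, and wins. Otherwise, $\psi$ is evaluated correctly, and the player wins as well. Hence, $\exists$ wins the game if and only if $\varphi$ holds.

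To implement the game as an ADGA, let the nodes store the first $k$ moves in their states. In round $k+1$, each node receives the states of its incoming neighbors, chooses whether it belongs to $T_k$, and enters a permanent state that records all this information. The set of permanent states reached determines the winner. This proves (a).

The game is also a $\pi^+$-referee. If $\pi$ ends in $\forall$, then $\pi^+$ ends in $\forall\exists$, and (b) follows from Lemma 3.6(a). Otherwise, $\pi$ ends in $\forall\exists$. We then drop move $k+1$, never count block $k$ as exposed, and instead let $\exists$ lose unless she assigns singletons to the node variables of block $k$. The same strategies remain winning, and (b) follows from Lemma 3.6(b). ∎

### 4.2 Lower Bounds

Let $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. We will build networks with two sides that are joined by only $m$ edges. A first-order sentence with $k$ blocks can check that both sides encode the same one of $\exp_k(\Omega(m^2))$ objects. The automata in question can do so for only $\exp_k(O(m))$ objects.

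Fix $k\ge1$, and let $m\ge5$. Let $U_0$ be the set of two-element subsets of $\{1,\dots,m\}$, and let $U_{i+1}$ be the set of subsets of $U_i$ of size $\lfloor|U_i|/2\rfloor$. If $|U_i|\ge4n$ for an integer $n\ge2$, then $|U_{i+1}|\ge2^{2n}\ge4\cdot2^n$. By induction,
$$|U_k|\ge\exp_k\bigl(\lfloor m(m-1)/8\rfloor\bigr).\tag{1}$$

**Definition 4.2 (Comparison Networks).** For $s,t\in U_k$, the simple network $H(s,t)$ has pairwise disjoint *layers*
$$A_{-1}=\{a_1,\dots,a_m\},\qquad A_i=\{a_p\mid p\in U_i\}\ \ (0\le i<k),\qquad A_k=\{a_s\},$$
and analogous layers $B_{-1},\dots,B_k$ with nodes $b_j$ and $b_p$, where $B_k=\{b_t\}$. Each node is labeled by its layer. The nodes of $A_{-1}\cup B_{-1}$ are called *gates*. The edges are as follows.

- The gates $a_j$ and $b_j$ are adjacent, for $1\le j\le m$.
- For $j\in p\in U_0$, the node $a_p$ is adjacent to $a_j$, and $b_p$ is adjacent to $b_j$.
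- For $1\le i\le k$ and $q\in U_{i-1}$, a node $a_p\in A_i$ is adjacent to $a_q$ if $q\in p$, whereas a node $b_p\in B_i$ is adjacent to $b_q$ if $q\notin p$.

To obtain the unlabeled network $G(s,t)$, number the layers from $1$ to $2k+4$. Through each node of the $j$-th layer, attach a cycle of length $2j+1$ whose other nodes are new. Then erase the labels.

Both graphs are connected: the gates are connected through $A_0$ and the edges $a_jb_j$, and every node of $A_i\cup B_i$ with $i\ge0$ has a neighbor in the layer below.

**Lemma 4.3 (Defining Equality).** *There is a first-order sentence $\varphi_k$ with $k$ blocks, the first one universal, such that for all $m\ge5$ and $s,t\in U_k$,*
$$G(s,t)\models\varphi_k\quad\text{if and only if}\quad s=t.$$

*Proof.* Since $H(s,t)$ is bipartite, the attached cycles are the only odd simple cycles of $G(s,t)$. A node therefore belongs to the $j$-th layer if and only if it has at least three neighbors and lies on a simple cycle of length $2j+1$. Thus, membership in a layer is expressed by an existential formula. Writing $\sim$ for adjacency, we define
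$$\begin{aligned}
\mu_0(x,y)&:=\exists u,u'\in A_{-1}\ \exists w,w'\in B_{-1}\,\bigl(u\ne u'\wedge x\sim u\sim w\sim y\wedge x\sim u'\sim w'\sim y\bigr),\\
\mu_{i+1}(x,y)&:=\neg\,\exists x'\in A_i\ \exists y'\in B_i\,\bigl(x\sim x'\wedge y\sim y'\wedge\mu_i(x',y')\bigr),\\
\varphi_k&:=\forall x\in A_k\ \forall y\in B_k\ \mu_k(x,y).
\end{aligned}$$

For $a_p\in A_i$ and $b_q\in B_i$, the formula $\mu_i(a_p,b_q)$ holds if and only if $p=q$. This is immediate for $i=0$. By induction, $\mu_{i+1}(a_p,b_q)$ states that no element of $p$ lies outside $q$. As $|p|=|q|$, this means $p=q$.

It remains to count the blocks. The quantifiers that express membership in a layer merge with the quantifier they restrict. Hence, $\mu_0$ is existential and $\mu_1$ is universal. Each further step adds one block, so $\mu_k$ has a prenex form with $k$ blocks, starting with $\forall$. The same is then true of $\varphi_k$. ∎

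We turn to the automata. For a predicate $P$ on a product $X\times Y$ of finite sets, let $\operatorname{cov}(P)$ be the least number of *rectangles* $X'\times Y'$ whose union is $P$. We use three elementary facts.

- **(C1)** The diagonal of $X\times X$ needs $|X|$ rectangles.
- **(C2)** If $P(x,y)$ is defined as $\exists x'\exists y'\,P'((x,x'),(y,y'))$, then $\operatorname{cov}(P)\le\operatorname{cov}(P')$, because rectangles project to rectangles.
- **(C3)** We have $\operatorname{cov}(\neg P)\le2^{\operatorname{cov}(P)}$. Indeed, group the rows by the rectangles of a cover of $P$ that they meet. Rows in the same group are equal, so each group contributes one rectangle to $\neg P$.

**Lemma 4.4 (Small Covers).** *Fix an automaton $\mathcal A$, and let $P_m$ be the set of pairs $(s,t)\in U_k\times U_k$ such that $\mathcal A$ accepts $G(s,t)$. Then $\operatorname{cov}(P_m)\le\exp_k(O(m))$ in each of the following cases:*

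1. *$\mathcal A$ is a $\pi$-ADGA, where $|\pi|=k$ and $\pi$ starts with $\exists$;*
2. *$\mathcal A$ is an ADGA of length at most $k$;*
3. *$\mathcal A$ is a $\pi$-arbiter, where $|\pi|=k$ and $\pi$ ends in $\forall$.*

*In cases 2 and 3, the bound also holds for $\neg P_m$. All of this remains true with $H(s,t)$ in place of $G(s,t)$.*

*Proof.* Split the nodes into the $A$-side and the $B$-side, each with its attached cycles. Up to the names of the two top nodes, the node set does not depend on $s$ and $t$. The edges within the $A$-side depend only on $s$, those within the $B$-side depend only on $t$, and the only other edges are the $m$ edges $a_jb_j$.

We regard a predicate of $s$, $t$ and some maps on $V$ as a predicate of two arguments. The first consists of $s$ and the restrictions of the maps to the $A$-side. The second consists of $t$ and their restrictions to the $B$-side. In each case, we will write $P_m$ as a sequence of quantifiers over maps, followed by a predicate $K$ with
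$$\operatorname{cov}(K),\ \operatorname{cov}(\neg K)\le2^{O(m)}.\tag{2}$$
To obtain (2), we specify a *transcript* that has $2^{O(m)}$ possible values and determines $K$, such that the inputs with a given transcript form a rectangle.

*Case 1.* By Lemma 3.2, we may assume that $\mathcal A$ is a referee. We quantify over its $k$ moves, and let $K$ state that $\exists$ wins. The transcript consists of the records of all gates and the set of views occurring on each side. Once the records of the gates are fixed, the views on one side depend only on the argument of that side. This gives the rectangle property.

*Case 2.* An automaton of length $0$ and its dual fall under case 1, so let the length be $\ell\ge1$. We quantify over descriptions of the first $\ell-1$ rounds, as in the proof of Lemma 3.2. Let $K$ state that $\exists$ wins from the resulting configuration. The transcript contains the states of all gates at times $0,\dots,\ell-1$. For each side and each $D\subseteq Q$, it also contains the number of nodes whose set of options in round $\ell$ is $D$, truncated at $|Q|$.

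Suppose that two inputs have the same transcript, and combine the first argument of one with the second argument of the other. By induction on the rounds, every node goes through the same states as before, so the transcript is unchanged. This is the rectangle property. Moreover, $n\ge1$ nodes with the options $D$ can jointly produce exactly the nonempty subsets of $D$ of size at most $n$. The transcript thus determines which sets of states can arise in round $\ell$, and hence it determines $K$.

*Case 3.* We quantify over the first $k-1$ moves, and let $K$ state that all nodes approve for every $c_k$. Since universal quantifiers commute, $K$ is the conjunction, over all nodes $v$, of the statement "$v$ approves for every $c_k$". This statement depends only on the edges at $v$, and on the labels and values of $c_1,\dots,c_{k-1}$ at $v$ and its neighbors. The transcript consists of the values of $c_1,\dots,c_{k-1}$ on the gates and the truth value of the conjunction on each side. The rectangle property follows as in case 1.

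Now suppose that a predicate and its negation can each be covered by $N$ rectangles. By (C2) and (C3), after adding one quantifier of either kind, the same holds with $2^N$. Starting from (2), at most $k-1$ quantifiers therefore lead to the bound $\exp_k(O(m))$, for the predicate and for its negation. This settles cases 2 and 3. In case 1, the one remaining quantifier is existential, and by (C2) it does not increase the bound for $P_m$. ∎

By (1) and (C1), a set with a cover of size $\exp_k(O(m))$ cannot be the diagonal of $U_k\times U_k$ when $m$ is large.

*Proof of Theorem 4.1(c).* Let $\theta_k$ be $\varphi_k$ if $k$ is odd, and the prenex form of $\neg\varphi_k$ if $k$ is even. Then $\theta_k$ has $k$ blocks, and the last one is universal. For any automaton equivalent to $\theta_k$, either $P_m$ or $\neg P_m$ is the diagonal. By case 2 of Lemma 4.4, the automaton cannot have length at most $k$.

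Next, consider an equivalent arbiter with at most $k$ moves. After adding trivial moves, it has exactly $k$. By case 3, its last move must be existential. If $k$ is odd, its prefix then starts with $\exists$ and it is equivalent to $\varphi_k$, which contradicts case 1. If $k$ is even, the same contradiction arises for its dual ADGA. ∎

This completes the proof of Theorem 4.1.

### 4.3 Negative Implications for First-Order Logic

Case 1 of Lemma 4.4 puts no bound on the length of the automaton. Together with Lemma 4.3, it answers the question from [Rei17].

**Corollary 4.5 (No Level Covers First-Order Logic).** *If $|\pi|=k$ and $\pi$ starts with $\exists$, then no $\pi$-ADGA is equivalent to $\varphi_k$, even on unlabeled simple networks. Consequently, there is no prefix $\pi$ such that $\pi$-ADGAs recognize all first-order definable graph languages.*

For the second statement, note that a prefix starting with $\forall$ can be extended on the left by $\exists$.

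## 5 Levelwise Equivalence

We now determine for which prefixes global acceptance is dispensable. We also show that Corollary 4.5 depends on unbounded degrees.

**Theorem 5.1 (Levelwise Equivalence).** *Let $\pi$ be a prefix.*

*(a) On networks, $\pi$-arbiters and $\pi$-ADGAs recognize the same languages, over all alphabets, if and only if $\pi$ ends in $\forall\exists$.*

*(b) If $|\pi|\ge2$, then for every $d$, the $\pi$-ADGAs and the $\pi(\mathrm{FO})$-sentences have the same expressive power on networks of degree at most $d$.*

The "if" direction of (a) follows from Lemmas 3.2 and 3.6(a). The next two lemmas supply the rest.

**Lemma 5.2 (Remaining Prefixes).** *If $\pi=\exists$ or $\pi$ ends in $\forall$, then some $\pi$-ADGA is not equivalent on networks to any $\pi$-arbiter.*

*Proof.* For $\pi=\exists$, we use the standard pumping argument. An ADGA of length $0$ recognizes whether some node has label $1$. Suppose that an $\exists$-arbiter does so too, and fix a winning move on a long cycle with a single $1$. The nodes with label $0$ form a path $v_1\cdots v_n$. For large $n$, there are indices with $i+3\le j<n$ such that $\rho(v_i)=\rho(v_j)$ and $\rho(v_{i+1})=\rho(v_{j+1})$. Closing $v_{i+1}\cdots v_j$ into a cycle preserves the views of these nodes. The arbiter thus accepts a network without any $1$, a contradiction.

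Now let $\pi$ end in $\forall$, and let $k=|\pi|$. Consider the following game on $H(s,t)$, starting from $x_k=a_s$ and $y_k=b_t$. In move $i$, player $\pi_i$ chooses a neighbor $x_{k-i}\in A_{k-i}$ of $x_{k-i+1}$ and a neighbor $y_{k-i}\in B_{k-i}$ of $y_{k-i+1}$. The last player wins if and only if $\mu_0(x_0,y_0)$ holds. By induction, the player who moves from $(x_j,y_j)$ wins if and only if $\mu_j(x_j,y_j)$ fails. The pairs $(s,t)$ for which $\exists$ wins therefore form the diagonal or its complement. By case 3 of Lemma 4.4, no $\pi$-arbiter decides this game for all $m$.

It remains to implement the game as a $\pi$-referee. The first $k-1$ moves are encoded by sets and challenged in the following move, as in Section 4.1. A move also counts as exposed if one of its sets contains a node that is in the wrong layer or has no neighbor in the corresponding preceding set. As before, the owner of the first exposed move loses, so the first player to deviate from the rules loses.

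The last move cannot be challenged, so we use the structure of $H(s,t)$ instead. Player $\forall$ chooses four sets $X$, $Y$, $Z$ and $Z'$. If no earlier move is exposed, he wins precisely when

- $X\subseteq A_0$ and $Y\subseteq B_0$ are nonempty sets of neighbors of $x_1$ and $y_1$, respectively,
- $Z$ and $Z'$ are disjoint sets of gates, each closed under the edges $a_jb_j$,
- every node of $X\cup Y$ has a neighbor in $Z$ and a neighbor in $Z'$, and
- no node of $A_0$ has all its neighboring gates in $Z$, or all of them in $Z'$.

These conditions depend only on the set of views. As $A_0$ has a node for every pair of indices, they force $Z=\{a_j,b_j\}$ and $Z'=\{a_{j'},b_{j'}\}$ for some $j\ne j'$. It follows that $X=\{a_p\}$ and $Y=\{b_p\}$ for $p=\{j,j'\}$. Conversely, any legal choice of $x_0$ and $y_0$ that satisfies $\mu_0$ yields such sets. Hence, the referee decides the game. ∎

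For part (b), we use the threshold version of Hanf's theorem, due to Fagin, Stockmeyer and Vardi [FSV95]. For every first-order sentence $\psi$ and every $d$, there are $r,n\ge1$ with the following property. On finite structures of degree at most $d$, the truth of $\psi$ depends only on the numbers $\min(n,N_\tau)$, where $N_\tau$ counts the nodes whose ball of radius $r$, with its center marked, has isomorphism type $\tau$.

**Lemma 5.3 (Bounded Degree).** *Part (b) of Theorem 5.1 holds.*

*Proof.* The moves of a referee can be encoded by set variables, and the occurrence of a given view is first-order definable. By Lemma 3.2, every $\pi$-ADGA is therefore equivalent to a $\pi(\mathrm{FO})$-sentence.

For the converse, we may assume by duality that $\pi$ ends in $\forall\exists$. Let $k=|\pi|$, and consider a $\pi(\mathrm{FO})$-sentence with first-order part $\psi$. Take $r$ and $n$ as above, treating the set variables as unary predicates. In our ADGA, the players choose the quantified sets in $k$ rounds, and all later rounds are deterministic.

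In round $k-1$, player $\forall$ also chooses $h\colon V\to\mathbb Z_3$ and a coloring $\chi$. Call $\chi$ *proper* if distinct nodes at distance at most $2r+2$ have distinct colors. We provide enough colors, depending only on $d$ and $r$, for a proper coloring to exist. In round $k$, player $\exists$ also selects one of three options, the same at every node.

1. She refutes $h$ as in Lemma 3.4.
2. She refutes $\chi$ by marking two disjoint nonempty sets of nodes, all of one color, that are at distance at most $2r+2$ from each other. The distance is checked by flooding.
3. For every ball type $\tau$, she announces a number $n_\tau\le n$, the same at every node. She also chooses pairwise disjoint sets $M_{\tau,1},\dots,M_{\tau,n_\tau}$, each with an accompanying set $F$ as in Lemma 3.5(b).

Under option 3, the nodes exchange all their information for $r+1$ rounds. A proper coloring is injective on every ball of radius $r+1$. So if $\chi$ is proper, each node learns its ball type, and it can tell its children apart in order to check (S3). Player $\exists$ wins if

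- (S1)–(S3) hold for all her sets,
- all nodes of each $M_{\tau,j}$ have type $\tau$,
- whenever $n_\tau<n$, every node of type $\tau$ lies in some $M_{\tau,j}$, and
- the $n_\tau$ are the truncated counts of some model of $\psi$ of degree at most $d$.

If $h$ is not a compass or $\chi$ is not proper, she wins by option 1 or 2. Otherwise, those options lose, and the first three conditions of option 3 can be met if and only if $n_\tau=\min(n,N_\tau)$ for all $\tau$. She then wins precisely when she can choose her last quantified sets so that $\psi$ holds. Since $\forall$ can always supply a compass and a proper coloring, the automaton is equivalent to the sentence. ∎

## 6 Conclusion

### 6.1 Commented Summary

The table lists the worst-case cost of translating a prenex MSO-sentence with $k\ge2$ blocks. Every lower bound is already reached by a first-order sentence on unlabeled simple networks.

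| Model | Inputs | Resource | Sufficient | Necessary |
|---|---|---|---|---|
| ADGA | all graphs | rounds | $k+1$ | $k+1$ |
| arbiter | networks | moves | $k+1$ | $k+1$ |
| ADGA of any length | all graphs | length of the prefix | $k+1$ | $k$ |

On networks, global acceptance and repeated communication contribute nothing once the game ends in $\forall\exists$. Connectivity is necessary for this, because an arbiter that accepts a graph also accepts the disjoint union of two copies of it.

### 6.2 Open Questions

**The Last Alternation.** The third row of the table leaves a gap of one. Corollary 4.5 rules out automata whose prefix is dual to that of $\varphi_k$, but says nothing about the same prefix. *For sufficiently long $\pi$, is every $\pi$-sentence equivalent to a $\pi$-ADGA?*

**One-Way Links.** Lemma 3.4 requires a node to hear from both its parents and its children. *Do arbiters capture MSO-logic on strongly connected directed graphs?*
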